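\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\title[Steady States of Logistic Equations with Nonlocal Competition]
{On Uniqueness of Steady States for Logistic Equations with Nonlocal Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the competition kernels for which the diffusive logistic equation with nonlocal competition has at most one positive steady state, whatever the growth rate. On an interval these are the kernels with nonnegative interlacing minors, the Gaussian among them. In higher dimensions they are the kernels of product form, and every other kernel admits arbitrarily many stable steady states.
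\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

The subject of this paper is the number of positive solutions to the nonlocal elliptic problem
\begin{equation}\label{P}
-d\Delta u=u\,\big(r(x)-\mk u\big)\quad\text{in }\Om\ ,\qquad \mb u=0\quad\text{on }\partial\Om\ ,
\end{equation}
where
$$
(\mk u)(x):=\int_\Om K(x,y)\,u(y)\,\rd y\ .
$$
These are the steady states of the nonlocal Fisher--KPP equation $\partial_tu=d\Delta u+u(r-\mk u)$ for a population density $u$. The variable $x$ is either a position or a phenotypic trait. In the second case diffusion describes mutation, and the equation is the selection--mutation model with Lotka--Volterra competition. Background on both interpretations may be found in \cite{DJMR,FG,GVA}.

Unless stated otherwise, $\Om\subset\R^n$ is a bounded smooth domain, $d>0$ is fixed, and $\mb u=0$ is either the Dirichlet or the Neumann condition. The growth rate $r\in C(\bar\Om)$ may change sign. The kernel $K(x,y)$ measures the competitive pressure that individuals at $y$ exert on those at $x$, and we assume
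\begin{equation}\label{K}
K\in C(\bar\Om\times\bar\Om)\ ,\qquad K\ge0\ ,\qquad K(x,x)>0\quad\text{for }x\in\bar\Om\ .
\end{equation}
No symmetry of $K$ is required.

Existence is well understood: a positive solution exists when the zero solution is linearly unstable, see \cite{ADSS,Coville,LMM,SSW} for results of this kind. Much less is known about uniqueness, because \eqref{P} has no comparison principle. It holds if $K$ does not depend on $x$ and for small perturbations of such kernels \cite{Coville}, close to the bifurcation from zero \cite{ChenShi}, and in some special one-dimensional situations \cite{SSW}. The recent work of Coville and Girardin \cite{CG} gives uniqueness, for a large class of dispersal operators, for kernels of {\it product form}
\begin{equation}\label{prod}
K(x,y)=k_1(x)\,k_2(y)\ .
\end{equation}
For these kernels competition acts through a single number. They do not include kernels that decay with the distance, and to our knowledge uniqueness has remained open even for the Gaussian, the standard choice in applications.

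A natural candidate for a general criterion is positive definiteness of $K$. It governs the selection of a single equilibrium when $d=0$ \cite{JR}. On the homogeneous line it excludes nonconstant steady states \cite{BNPR}, which can appear when it fails \cite{HR}. We shall see that it is not the right condition for \eqref{P}.

We say that $K$ has the {\it uniqueness property} if \eqref{P} has at most one positive solution for every $r\in C(\bar\Om)$. Our results identify, in each dimension, all kernels \eqref{K} with this property. To state them we associate with a solution $u$ the linearization
$$
\ml_u\phi:=-d\Delta\phi-(r-\mk u)\phi+u\,\mk\phi\ ,\qquad\mb\phi=0\ .
$$
We call $u$ {\it nondegenerate} if $0$ is not an eigenvalue of $\ml_u$, and {\it stable} if all eigenvalues of $\ml_u$ have positive real part.

\subsection{One Dimension}

Two families of real numbers $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ are said to {\it interlace} if
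$$
\max\{x_j,y_j\}\le\min\{x_{j+1},y_{j+1}\}\ ,\qquad 1\le j<m\ .
$$
The relevant condition on the kernel is
\begin{equation}\label{I}
\det\big(K(x_i,y_j)\big)_{1\le i,j\le m}\ge0\quad\text{for all $m\ge1$ and all interlacing families in $\bar\Om$}\ .
\end{equation}

\begin{thm}\label{T1}
Let $\Om$ be a bounded interval.
\begin{itemize}
\item[(a)] If \eqref{I} holds, then $K$ has the uniqueness property. Moreover, if $u$ is a positive solution to \eqref{P}, then $\ml_u$ has no eigenvalue in $(-\infty,0]$.
\item[(b)] If \eqref{I} fails, then there is $r\in C^\infty(\bar\Om)$ for which \eqref{P} has at least three positive solutions.
\end{itemize}
\end{thm}

Condition \eqref{I} holds for every totally positive kernel. Classical examples \cite{Karlin} are
$$
e^{-(x-y-c)^2/\ell^2}\ ,\qquad e^{-|x-y|/\ell}\ ,\qquad\frac1{\cosh((x-y)/\ell)}\ ,\qquad\frac1{1+e^{(x-y)/\ell}}
$$
with $\ell>0$ and $c\in\R$. For a symmetric kernel, the choice $x_j=y_j$ shows that \eqref{I} implies positive semidefiniteness. Part (a) makes no assertion about nonreal eigenvalues, so we do not claim that the solution is stable. It does determine the whole bifurcation diagram:

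\begin{cor}\label{C1}
Let $\Om$ be a bounded interval, suppose \eqref{I}, and let $\lambda_*$ be the principal eigenvalue of $-d\Delta-r$. Then \eqref{P} with $r+\lambda$ in place of $r$ has a positive solution $u_\lambda$ if and only if $\lambda>\lambda_*$. The map $\lambda\mapsto u_\lambda\in C^2(\bar\Om)$ is real analytic, and $u_\lambda\to0$ as $\lambda\to\lambda_*$.
\end{cor}

Trait spaces are often taken to be the whole line, typically with a quadratic growth rate and a Gaussian kernel. This case is covered by the next result.

\begin{thm}\label{T2}
Let $\Om=\R$, and let $K$ be bounded and satisfy \eqref{K} and \eqref{I}. If $r\in C(\R)$ and $\limsup_{|x|\to\infty}r(x)<0$, then the equation $-du''=u(r-\mk u)$ has at most one positive solution in $C^2(\R)\cap L_1(\R)$.
\end{thm}

\subsection{Higher Dimensions}

For $n\ge2$ the known class \eqref{prod} cannot be enlarged at all.

\begin{thm}\label{T3}
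Let $n\ge2$. Then $K$ has the uniqueness property if and only if it is of product form. If $K$ is not of product form, then for each $N\in\N$ there is $r\in C^\infty(\bar\Om)$ for which \eqref{P} has at least $N$ stable positive solutions.
\end{thm}

The same multiplicity occurs for a constant growth rate, as considered in \cite{ADSS,ChenShi,SSW}, if the domain may be chosen:

\begin{cor}\label{C2}
Let $n\ge2$ and $N\in\N$, and suppose that $K$ is not of product form. There are $\lambda>0$ and a domain $\Om'$, obtained from $\Om$ by removing finitely many disjoint closed balls, such that the Dirichlet problem \eqref{P} on $\Om'$ with $r\equiv\lambda$ has at least $N$ stable positive solutions.
\end{cor}

The role of the dimension has a simple explanation. In a nearly isolated part of the habitat, a population exerts competition with the weight $u$ but suffers from it with the weight $u^2$. For suitable $r$ these two weights concentrate at different places. If $n\ge2$, several subpopulations can then be arranged so that each suppresses the others more than itself. Subpopulations on an interval cannot bypass each other, and only the interlacing arrangements remain.

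\subsection{Convolution Kernels}

We apply the results to the family commonly used to study how the shape of the kernel affects competition, e.g.\ in \cite{PLH}. Its members are positive definite on $\R^n$ for $0<\alpha\le2$.

\begin{cor}\label{C3}
Let $K(x,y)=\exp(-|x-y|^\alpha/\ell^\alpha)$ with $\alpha,\ell>0$, and let $\Om\subset\R^n$ be any bounded smooth domain. Then $K$ has the uniqueness property if and only if $n=1$ and $\alpha\in\{1,2\}$.
\end{cor}

Our proofs build on several earlier ideas. The closest precedent for Theorem~\ref{T1}(a) is the uniqueness theorem of L\'opez-G\'omez and Pardo \cite{LP} for one-dimensional predator--prey systems, see also \cite{DLO}. There the negative feedback passes through a second Sturm--Liouville operator and is handled by counting nodal intervals. We use instead a Fredholm determinant and the formula of Gantmacher and Krein \cite{GK} for the minors of a Green function. Condition \eqref{I} is a counterpart of the $P$-matrix criterion for uniqueness of saturated equilibria in finite Lotka--Volterra systems \cite{HS,STW}. Producing multiple solutions from nearly disconnected domains is a well-known device, see \cite{Dancer}.

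Section~\ref{S2} fixes notation and recalls the facts on determinants that we need. The uniqueness statements in one dimension are proved in Section~\ref{S3}. In Section~\ref{S4} we realize equilibria of finite Lotka--Volterra systems as solutions to \eqref{P} and deduce Theorem~\ref{T1}(b). The same construction gives Theorem~\ref{T3} and Corollary~\ref{C2} in Section~\ref{S5}, and Corollary~\ref{C3} is proved in Section~\ref{S6}. A perturbation lemma used in Sections~\ref{S4} and~\ref{S5} is placed in Appendix~\ref{SA}.

\section{Notations and Preliminaries}\label{S2}

We write $s\wedge t$ and $s\vee t$ for minimum and maximum, and $s^\pm:=(\pm s)\vee0$. The norm of $L_p$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L_2$. Functions on subsets of $\Om$ are extended by zero.

For bounded $\Om$ the operator $\mk$ maps $L_1(\Om)$ continuously into $C(\bar\Om)$. A weak solution to \eqref{P} therefore solves a linear equation with a continuous potential. It belongs to $W_q^2(\Om)$ for all $q<\infty$, and to $C^2(\bar\Om)$ if $n=1$. If it is nonnegative and nontrivial, then it is positive in $\Om$.

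Let $\sigma_1[V]$ denote the principal eigenvalue of $-d\Delta+V$ under the boundary condition $\mb$. It is simple, it is the only eigenvalue with a positive eigenfunction, and it is continuous and strictly increasing in $V\in C(\bar\Om)$. Hence each positive solution to \eqref{P} satisfies
\begin{equation}\label{sp}
\sigma_1[\mk u-r]=0\ .
\end{equation}

We use Fredholm's theorem \cite{Fredholm} in the following form, see also \cite[Sect.~3.4]{AGZ}. Let $\Om$ be an interval, let $0\le v\in L_1(\Om)$, and let $Q$ be a bounded Borel function on $\Om\times\Om$. Then the series
\begin{equation}\label{D}
D:=1+\sum_{m\ge1}\ \int_{x_1<\dots<x_m}\det\big(Q(x_i,x_j)\big)\prod_{j=1}^mv(x_j)\,\rd x
\end{equation}
converges. If $D\ne0$, then $g=0$ is the only bounded solution to
\begin{equation}\label{Fr}
g(x)+\int_\Om Q(x,y)\,g(y)\,v(y)\,\rd y=0\ ,\qquad x\in\Om\ .
\end{equation}

The next lemma is due to Gantmacher and Krein \cite{GK}. We include its short proof.

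\begin{lem}\label{L1}
Let $p$ and $q$ be positive continuous functions on an open interval such that $p/q$ is increasing, and set
\begin{equation}\label{G}
G(x,y):=p(x\wedge y)\,q(x\vee y)\ .
\end{equation}
If $x_1<\dots<x_m$ and $y_1<\dots<y_m$, then $\det(G(x_i,y_j))\ge0$, and this determinant vanishes unless the two families interlace.
\end{lem}

\begin{proof}
Put $s_i:=(p/q)(x_i)$, $t_j:=(p/q)(y_j)$, and $s_0:=t_0:=0$. Then
$$
G(x_i,y_j)=q(x_i)\,q(y_j)\,(s_i\wedge t_j)\ .
$$
Taking differences of consecutive rows and of consecutive columns turns $(s_i\wedge t_j)$ into the matrix whose $(i,j)$ entry is the length of $(s_{i-1},s_i]\cap(t_{j-1},t_j]$. If $i<i'$ and $j>j'$, then the entries $(i,j)$ and $(i',j')$ cannot both be nonzero. So only the identity permutation contributes to the determinant, and
$$
\det(s_i\wedge t_j)=\prod_{j=1}^m\big(s_j\wedge t_j-s_{j-1}\vee t_{j-1}\big)^+\ .
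$$
Both assertions follow.
\end{proof}

Finally, given $M\in\R^{m\times m}$ and $\rho\in\R^m$, consider the Lotka--Volterra system
$$
\dot z_i=z_i\big(\rho_i-(Mz)_i\big)\ ,\qquad1\le i\le m\ .
$$
A vector $z\in[0,\infty)^m\setminus\{0\}$ with support $I:=\{i\,;\,z_i>0\}$ is called a {\it regular equilibrium} of $(M,\rho)$ if
$$
(Mz)_i=\rho_i\ \text{ for }i\in I\ ,\qquad(Mz)_i>\rho_i\ \text{ for }i\notin I\ ,\qquad\det M_I\ne0\ ,
$$
where $M_I:=(M_{ij})_{i,j\in I}$. In this case the matrix
\begin{equation}\label{Lam}
\Lambda(z):=\mathrm{diag}(Mz-\rho)+\mathrm{diag}(z)\,M
\end{equation}
is block triangular and invertible. We call $z$ {\it stable} if all eigenvalues of $\Lambda(z)$ have positive real part. Regular equilibria, and their stability, persist under small changes of $M$. They also persist if $M$ is replaced by $ME$ with a positive diagonal matrix $E$, since $z$ and $\Lambda(z)$ are then replaced by $E^{-1}z$ and $E^{-1}\Lambda(z)E$.

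\section{Uniqueness in One Dimension: Proof of Theorems~\ref{T1}(a) and~\ref{T2}}\label{S3}

In this section $\Om=(a,b)$ is a bounded interval or the real line, and $K$ is bounded and satisfies \eqref{K} and \eqref{I}. Let $u$ and $v$ be positive solutions. Then $f:=u-v$ satisfies
\begin{equation}\label{lin}
-df''-(r-\mk u)f+v\,\mk f=0\ .
\end{equation}
For $v=u$, equation \eqref{lin} reads $\ml_uf=0$. So uniqueness and nondegeneracy both follow once \eqref{lin} is shown to have no nontrivial solution. Condition \eqref{I} enters through the following lemma.

\begin{lem}\label{L2}
Let $G$ be as in Lemma~\ref{L1} with
\begin{equation}\label{Gb}
\sup_{y\in\Om}\int_\Om G(x,y)\,\rd x<\infty\ ,
\end{equation}
and let $0\le v\in L_1(\Om)$. If $f\in L_1(\Om)$ satisfies
\begin{equation}\label{int}
f(x)=-\int_\Om G(x,y)\,v(y)\,(\mk f)(y)\,\rd y\ ,\qquad x\in\Om\ ,
\end{equation}
then $f=0$.
\end{lem}

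\begin{proof}
Applying $\mk$ to \eqref{int}, we find that the bounded function $g:=\mk f$ solves \eqref{Fr} with the bounded kernel
$$
Q(x,x'):=\int_\Om K(x,y)\,G(y,x')\,\rd y\ .
$$
For $x_1<\dots<x_m$ the Cauchy--Binet formula gives
$$
\det\big(Q(x_i,x_j)\big)=\int_{y_1<\dots<y_m}\det\big(K(x_i,y_j)\big)\,\det\big(G(y_i,x_j)\big)\,\rd y\ .
$$
By Lemma~\ref{L1} the second factor is nonnegative and vanishes unless the two families interlace. If they do, the first factor is nonnegative by \eqref{I}. Thus $D\ge1$ in \eqref{D}. Hence $g=0$, and $f=0$ by \eqref{int}.
\end{proof}

By \eqref{sp} the differential operator in \eqref{lin} is not invertible, so it has no Green function. A zero of $f$ provides a substitute.

\begin{lem}\label{L3}
Let $u$ and $v$ be positive solutions with $uv\in L_1(\Om)$. Let $f\in C^2(\Om)\cap L_1(\Om)$ be a real solution to \eqref{lin} such that $W:=d(f'u-fu')$ tends to zero at both ends of $\Om$. Then $f$ has a zero $x_0\in\Om$, and \eqref{int} holds with $G$ defined by \eqref{G} and
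\begin{equation}\label{pq}
p:=u\,(1+R^+)\ ,\qquad q:=u\,(1+R^-)\ ,\qquad R(x):=\int_{x_0}^x\frac{\rd s}{d\,u(s)^2}\ .
\end{equation}
The quotient $p/q$ is increasing.
\end{lem}

\begin{proof}
Put $h:=-uv\,\mk f\in L_1(\Om)$. The equations for $u$ and $f$ give $W'=-h$. Therefore
\begin{equation}\label{W}
\int_a^bh\,\rd y=0\ ,\qquad W(x)=\int_x^bh\,\rd y=-\int_a^xh\,\rd y\ .
\end{equation}
If $f$ had no zero in $\Om$, then $\mk f$ would have a strict sign by \eqref{K}, contrary to the first identity. So let $f(x_0)=0$. We integrate $(f/u)'=WR'$ from $x_0$ to $x$ and use \eqref{W} and Fubini's theorem. This yields
$$
\frac{f(x)}{u(x)}=\int_\Om R^+(x\wedge y)\,h(y)\,\rd y\quad\text{for }x\ge x_0
$$
and
$$
\frac{f(x)}{u(x)}=\int_\Om R^-(x\vee y)\,h(y)\,\rd y\quad\text{for }x\le x_0\ .
$$
In the first case $R^-(x\vee y)=0$, and in the second $R^+(x\wedge y)=0$. Adding $\int_\Om h\,\rd y=0$, we obtain in both cases
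$$
\frac{f(x)}{u(x)}=\int_\Om\big(1+R^+(x\wedge y)\big)\big(1+R^-(x\vee y)\big)\,h(y)\,\rd y\ ,
$$
which is \eqref{int}. Finally, $p/q=(1+R^+)/(1+R^-)$ is increasing because $R$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let $u$ and $v$ be positive solutions, possibly equal, and let $f\in C^2(\bar\Om)$ be a real solution to \eqref{lin} with $\mb f=0$. Under either boundary condition $W$ vanishes at $a$ and $b$, so Lemma~\ref{L3} applies. The functions $p$ and $q$ in \eqref{pq} are bounded. Indeed, in the Neumann case $u>0$ on $\bar\Om$. In the Dirichlet case $u'$ does not vanish at the endpoints, so $u$ is comparable to $\mathrm{dist}(\cdot,\partial\Om)$ and $uR$ is bounded. Thus \eqref{Gb} holds, and $f=0$ by Lemma~\ref{L2}. This proves uniqueness and nondegeneracy.

Now let $\ml_uf=\sigma f$ with $\sigma<0$ and $f$ real. By \eqref{sp} the operator $-d\Delta+\mk u-r-\sigma$ is positive definite. Its Green function therefore has the form \eqref{G}, where $p$ and $q$ are positive solutions to the homogeneous equation that satisfy the left and the right boundary condition, respectively, and $d(p'q-pq')=1$. In particular, $p/q$ is increasing. Since $f$ satisfies \eqref{int} with this $G$ and $v=u$, Lemma~\ref{L2} again gives $f=0$.
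\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $\Sigma$ be the set of those $\lambda$ for which a positive solution $u_\lambda$ exists. By \eqref{sp},
\begin{equation}\label{lam}
\lambda=\sigma_1[\mk u_\lambda-r]>\lambda_*\ ,\qquad\lambda\in\Sigma\ .
\end{equation}
Positive solutions are unique, nondegenerate, and interior to the positive cone of the space $\{w\in C^2(\bar\Om)\,;\,\mb w=0\}$. By the analytic implicit function theorem, $\Sigma$ is open and $u_\lambda$ is analytic in $\lambda$. A curve of positive solutions bifurcates from the simple eigenvalue $\lambda_*$ by \cite[Thm.~1.7]{CR}. Together with \eqref{lam} and uniqueness, this shows that $\Sigma$ contains an interval $(\lambda_*,\lambda_*+\ve)$ and that $u_\lambda\to0$ as $\lambda\to\lambda_*$.

It remains to see that $\Sigma$ is closed in $(\lambda_*,\infty)$. By \eqref{K} we can split $\Om$ into finitely many intervals on whose squares $K$ has a positive lower bound. Hence there is $c>0$ with $\langle w,\mk w\rangle\ge c\|w\|_1^2$ for $w\ge0$. Integrating the equation gives
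$$
c\,\|u_\lambda\|_1^2\le\langle u_\lambda,\mk u_\lambda\rangle\le\|r+\lambda\|_\infty\,\|u_\lambda\|_1\ .
$$
For bounded $\lambda$, the functions $u_\lambda$ and $u_\lambda''$ are thus bounded in $L_1(\Om)$. So $u_\lambda$ is bounded in $C^1(\bar\Om)$ and, by the equation, precompact in $C^2(\bar\Om)$. Each limit is a nonnegative solution, and by \eqref{lam} it can vanish only if the limiting parameter is $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $u$ and $v$ be positive integrable solutions. Choose $\kappa,L>0$ with $r(x)\le-d\kappa^2$ for $|x|\ge L$. There $u''\ge\kappa^2u$, so $w:=u'+\kappa u$ satisfies $w'\ge\kappa w$. If $w$ were positive at a point of $[L,\infty)$, then $w$ and $u$ would grow exponentially. Hence $u'\le-\kappa u$ on $[L,\infty)$, and likewise $u'\ge\kappa u$ on $(-\infty,-L]$. Thus $u\to0$ at $\pm\infty$, and $u'\to0$ by convexity. The same is true of $v$, so Lemma~\ref{L3} applies to $f=u-v$.

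We verify \eqref{Gb}. The differential inequalities and the positivity of $u$ provide $C>0$ with
\begin{equation}\label{dec}
u(y)\le C\,u(s)\,e^{-\kappa|y-s|}\quad\text{whenever $s$ lies between $x_0$ and $y$}\ .
\end{equation}
Consequently $u^2(1+|R|)$ is bounded on $\R$. For $x_0\le x\le y$ we deduce from \eqref{dec} that
$$
G(x,y)=u(x)\,u(y)\,\big(1+R(x)\big)\le C'e^{-\kappa|x-y|}\ .
$$
The case $x\le y\le x_0$ is symmetric. For $x\le x_0\le y$ we have $G(x,y)=u(x)u(y)$, and \eqref{dec} with $s=x_0$ gives a bound of the same form. So \eqref{Gb} holds, and Lemma~\ref{L2} yields $u=v$.
\end{proof}

\section{Multiple Steady States: Proof of Theorem~\ref{T1}(b)}\label{S4}

We return to a bounded domain $\Om\subset\R^n$, at first of any dimension. Consider smooth domains $\omega_1,\dots,\omega_m$ whose closures are pairwise disjoint and contained in $\Om$, together with finitely supported probability measures $\mu_j$ and $\nu_j$ on $\omega_j$. They define the matrix
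\begin{equation}\label{M}
M_{ij}=\iint K(x,y)\,\rd\mu_i(x)\,\rd\nu_j(y)\ ,\qquad1\le i,j\le m\ .
\end{equation}
We call a matrix {\it admissible} if it is a limit of matrices of this form.

\begin{prop}\label{P1}
Let $M$ be admissible, and suppose that $(M,\rho)$ has $N$ distinct regular equilibria. Then there is $r\in C^\infty(\bar\Om)$ for which \eqref{P} has $N$ distinct positive solutions. If the equilibria are stable, then so are these solutions.
\end{prop}

As regular equilibria persist, we may assume that $M$ itself is given by \eqref{M}. We first construct ground states whose mass and squared mass are distributed independently.

\begin{lem}\label{L4}
For each $j$ there are functions $\varphi_j\in C^\infty(\bar\omega_j)$, positive in $\omega_j$ and zero on $\partial\omega_j$, such that $\Delta\varphi_j/\varphi_j$ is constant near $\partial\omega_j$ and the measures
$$
\|\varphi_j\|_2^{-2}\,\varphi_j^2\,\rd x\qquad\text{and}\qquad\|\varphi_j\|_1^{-1}\,\varphi_j\,\rd x
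$$
are arbitrarily close in the weak topology to $\mu_j$ and $\nu_j$, respectively.
\end{lem}

\begin{proof}
Write $\mu_j=\sum_la_l\delta_{x_l}$ with distinct points $x_l$, and $\nu_j=\sum_lb_l\delta_{y_l}$. Let $\chi>0$ be a principal Dirichlet eigenfunction of $-\Delta$ on $\omega_j$, and fix $0\le\theta\in C_c^\infty(\R^n)$ with $\theta\ne0$. For small $\eta,\ve>0$ set
$$
\varphi_j:=\chi+\eta^{-n-1}\sum_lb_l\,\theta\Big(\frac{\cdot-y_l}{\eta}\Big)+\ve^{-3n/4}\sum_l\sqrt{a_l}\ \theta\Big(\frac{\cdot-x_l}{\ve}\Big)\ .
$$
Then $\varphi_j=\chi$ near $\partial\omega_j$. The second term has $L_1$-norm of order $\eta^{-1}$. The third has $L_1$-norm of order $\ve^{n/4}$ and $L_2$-norm of order $\ve^{-n/4}$. If we take first $\eta$ and then $\ve$ small, the second term dominates in $L_1$ and the third in $L_2$. This proves the claim.
\end{proof}

We normalize $\|\varphi_j\|_2=1$. Then $\langle\varphi_i^2,\mk\varphi_j\rangle/\|\varphi_j\|_1$ is as close to $M_{ij}$ as we wish. By the remarks following \eqref{Lam} we may therefore assume from now on that
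\begin{equation}\label{Mphi}
M_{ij}=\langle\varphi_i^2,\mk\varphi_j\rangle\ .
\end{equation}
Choose $r_0,r_1\in C^\infty(\bar\Om)$ with
$$
r_0=-d\Delta\varphi_j/\varphi_j\quad\text{and}\quad r_1=\rho_j\quad\text{on }\omega_j\ ,\qquad1\le j\le m\ .
$$
Put $\omega:=\omega_1\cup\dots\cup\omega_m$, and let $H_0:=-d\Delta-r_0$ act in $L_2(\omega)$ with domain $X:=H^2(\omega)\cap H_0^1(\omega)$. Since $\varphi_j>0$, the operator $H_0$ is positive semidefinite and $\varphi_1,\dots,\varphi_m$ is an orthonormal basis of its kernel. Let $P$ be the orthogonal projection onto this kernel. We next solve the problem on the disconnected set $\omega$.

\begin{lem}\label{L5}
Let $z$ be a regular equilibrium of $(M,\rho)$ with support $I$. For small $t>0$ the equation
\begin{equation}\label{Pom}
H_0u=u\,(tr_1-\mk u)
\end{equation}
has a nondegenerate solution $u=t\sum_jz_j\varphi_j+o(t)$ in $X$, which is stable if $z$ is. For $j\in I$ it is positive in $\omega_j$. For $j\notin I$ it vanishes in $\omega_j$, and $H_0-tr_1+\mk u$ is positive definite on $\omega_j$.
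\end{lem}

\begin{proof}
The map $F:\R\times X\to L_2(\omega)$ given by
$$
F(t,U):=H_0U-\big(P+t(1-P)\big)\big[U(r_1-\mk U)\big]
$$
is smooth. If $F(t,U)=0$, then $P[U(r_1-\mk U)]=0$, and so $u=tU$ solves \eqref{Pom}. By \eqref{Mphi}, $F(0,U_0)=0$ for $U_0:=\sum_jz_j\varphi_j$. Put
$$
B(U)\phi:=(\mk U-r_1)\phi+U\,\mk\phi\ .
$$
Then $F_U(0,U_0)=H_0+PB(U_0)$, and $\langle\varphi_i,B(U_0)\varphi_j\rangle=\Lambda(z)_{ij}$. With respect to the splitting induced by $P$, this derivative is block triangular with invertible diagonal blocks. The implicit function theorem yields zeros $U_t$ of $F(t,\cdot)$ with $U_t\to U_0$ in $X$ as $t\to0$.

On $\omega_j$ the function $U_t$ is annihilated by $H_0+t(\mk U_t-r_1)$. The first eigenvalue of this operator on $\omega_j$ equals $t\big((Mz)_j-\rho_j\big)+o(t)$, and the second is positive for small $t$. For $j\notin I$ the operator is thus positive definite, and $U_t=0$ in $\omega_j$. For $j\in I$ we have $\langle U_t,\varphi_j\rangle>0$. So $U_t$ is a principal eigenfunction on $\omega_j$, and it is positive there.

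The linearization of \eqref{Pom} at $tU_t$ is $H_0+tB(U_t)$. Suppose that along a sequence $t\to0$ it has eigenvalues $\sigma_t$ with $\mathrm{Re}\,\sigma_t\le0$ and eigenfunctions $\phi_t$ with $\|\phi_t\|_2=1$. From $\sigma_t=\langle H_0\phi_t,\phi_t\rangle+O(t)$ and $H_0\ge0$ we obtain $\langle H_0\phi_t,\phi_t\rangle=O(t)$ and $\sigma_t=O(t)$. Along a subsequence, $\phi_t$ therefore converges in $L_2$ to a unit vector $\phi\in\ker H_0$, and $\sigma_t/t\to\sigma$. Applying $P$ to the eigenvalue equation and dividing by $t$ gives $PB(U_0)\phi=\sigma\phi$. So $\sigma$ is an eigenvalue of $\Lambda(z)$ with $\mathrm{Re}\,\sigma\le0$. This is impossible if $z$ is stable. It is also impossible if all $\sigma_t$ vanish, since $\Lambda(z)$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Fix $t>0$ so small that Lemma~\ref{L5} provides $N$ distinct solutions to \eqref{Pom}. Choose $0\le\beta\in C^\infty(\bar\Om)$ with zero set $\bar\omega$, and put
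$$
r^{(k)}:=r_0+tr_1-k\beta\ ,\qquad\gamma:=1+\|r_0+tr_1\|_\infty\ .
$$
Let $S_k$ be the inverse of $-d\Delta-r^{(k)}+\gamma$ on $\Om$ with boundary condition $\mb$. Define $Sf:=(H_0-tr_1+\gamma)^{-1}(f|_\omega)$ for $f\in L_2(\Om)$.

Let $f_k\rightharpoonup f$ in $L_2(\Om)$ and $w_k:=S_kf_k$. Testing the equation for $w_k$ with $w_k$ shows that $\|w_k\|_{H^1}$ and $k\int_\Om\beta w_k^2\,\rd x$ are bounded. Each weak $H^1$-limit point of $(w_k)$ thus vanishes outside $\bar\omega$ and so belongs to $H_0^1(\omega)$. Testing with functions in $C_c^\infty(\omega)$ identifies it as $Sf$. Hence $S_kf_k\to Sf$ in $L_2(\Om)$ by Rellich's theorem. The argument applies along any subsequence, and $S$ is compact, so $S_k\to S$ in operator norm. By Lemma~\ref{LA}, the growth rate $r=r^{(k)}$ has the required properties for large $k$.
\end{proof}

To apply the proposition in one dimension we use a degree argument familiar from the linear complementarity problem \cite[Ch.~6]{CPS}.

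\begin{lem}\label{L6}
Let $M\in\R^{m\times m}$ have nonnegative entries, positive diagonal entries, and negative determinant. Then $(M,\rho)$ has at least three regular equilibria for some $\rho$.
\end{lem}

\begin{proof}
Define $\Phi(\xi):=M\xi^+-\xi^-$ for $\xi\in\R^m$. Let $O_I$ be the open orthant on which $\xi_i>0$ for $i\in I$ and $\xi_i<0$ for $i\notin I$. On $O_I$ the map $\Phi$ is linear with determinant $\det M_I$, where $\det M_\emptyset:=1$.

If $\Phi(\xi)=0$, then $\xi^+\cdot M\xi^+=0$, whence $\xi^+=0$ and $\xi=0$. The same holds with $M$ replaced by $\tau M+(1-\tau)\mathrm{Id}$ for $0\le\tau\le1$. As $\Phi$ is positively homogeneous, it is proper and has Brouwer degree $1$.

The set $M\big((0,\infty)^m\big)$ is open and consists of positive vectors. Choose $\rho$ in it outside the $\Phi$-images of the coordinate hyperplanes and of the orthants with $\det M_I=0$. This is possible because these images are null sets. Each preimage $\xi$ of $\rho$ then lies in an orthant $O_I$ with $\det M_I\ne0$, and $I\ne\emptyset$ since $\rho$ is positive. Hence $\xi^+$ is a regular equilibrium with support $I$, and different preimages have different supports. The signs of the corresponding determinants $\det M_I$ add up to $1$. The preimage in $(0,\infty)^m$ contributes $-1$, so there are at least two more.
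\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Let $\det(K(x_i,y_j))<0$ for two interlacing families. After a small perturbation, all points lie in $\Om$ and $x_j\vee y_j<x_{j+1}\wedge y_{j+1}$ for $j<m$. So there are open intervals $\omega_j$ containing $x_j$ and $y_j$ whose closures are disjoint and lie in $\Om$. Take
$$
\mu_j:=(1-\ve)\delta_{x_j}+\ve\delta_{y_j}\ ,\qquad\nu_j:=\delta_{y_j}\ .
$$
For small $\ve>0$ the matrix \eqref{M} has negative determinant. By \eqref{K} its entries are nonnegative and $M_{jj}\ge\ve K(y_j,y_j)>0$. The assertion now follows from Lemma~\ref{L6} and Proposition~\ref{P1}.
\end{proof}

\section{Higher Dimensions: Proof of Theorem~\ref{T3}}\label{S5}

We first recall why kernels of product form have the uniqueness property, cf.\ \cite{CG}. By \eqref{K} we may take $k_1$ and $k_2$ in \eqref{prod} continuous and positive. If $u$ is a positive solution and $s:=\langle k_2,u\rangle$, then $\sigma_1[sk_1-r]=0$ by \eqref{sp}. This determines $s$ by strict monotonicity. Then $u$ is the unique principal eigenfunction with $\langle k_2,u\rangle=s$.

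From now on let $n\ge2$, and suppose that $K$ is not of product form. If all $2\times2$ minors of $K$ vanished, we would have $K(x,y)=K(x,x_*)K(x_*,y)/K(x_*,x_*)$ for any fixed $x_*$. So there are points with
$$
\Theta:=K(x_0,y_0)K(x_1,y_1)-K(x_0,y_1)K(x_1,y_0)\ne0\ .
$$
By continuity we may assume that $x_0,x_1,y_0,y_1$ are distinct points of $\Om$. Interchanging $y_0$ and $y_1$ if necessary, we achieve $\Theta<0$. For $s,t\in(0,1)$ define
\begin{align*}
\kappa(s,t):={}&(1-s)(1-t)K(x_0,y_0)+(1-s)\,t\,K(x_0,y_1)\\
&+s\,(1-t)K(x_1,y_0)+s\,t\,K(x_1,y_1)\ .
\end{align*}
Then $\kappa>0$, and a direct calculation shows that $c:=\log\kappa$ satisfies
\begin{equation}\label{sub}
\partial_1\partial_2c=\Theta/\kappa^2<0\ .
\end{equation}
Given $N\in\N$, fix $0<s_1<\dots<s_N<1$ and put $M_{ij}:=\kappa(s_i,s_j)$.

\begin{lem}\label{L7}
The matrix $M$ is admissible.
\end{lem}

\begin{proof}
Take a closed segment in $\Om$ and four distinct points in its relative interior. Since $\Om$ is connected and $n\ge2$, some diffeomorphism of $\Om$ maps them to $x_0,x_1,y_0,y_1$. Choose $N$ disjoint translates of the segment close to it, and thicken them to open ellipsoids with disjoint closures in $\Om$. Let $\omega_1,\dots,\omega_N$ be the images of these ellipsoids. Each $\omega_j$ contains points $x_0^j,x_1^j,y_0^j,y_1^j$, which tend to $x_0,x_1,y_0,y_1$ as the translates approach the segment. For
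$$
\mu_j:=(1-s_j)\delta_{x_0^j}+s_j\delta_{x_1^j}\ ,\qquad\nu_j:=(1-s_j)\delta_{y_0^j}+s_j\delta_{y_1^j}
$$
the matrices \eqref{M} then converge to $M$.
\end{proof}

\begin{lem}\label{L8}
There is $\rho\in\R^N$ such that $(M,\rho)$ has $N$ distinct stable regular equilibria.
\end{lem}

\begin{proof}
Let $\psi(s):=\int_{1/2}^s\partial_1c(\tau,\tau)\,\rd\tau$ and $\rho_j:=e^{\psi(s_j)}$. For fixed $t$, the derivative of $s\mapsto c(s,t)-\psi(s)$ is $\partial_1c(s,t)-\partial_1c(s,s)$. By \eqref{sub} it has the sign of $s-t$, so this function has its strict minimum at $s=t$. Therefore
$$
M_{ij}/\rho_i>M_{jj}/\rho_j\ ,\qquad i\ne j\ .
$$
With $e_j$ the $j$th unit vector, $z:=(\rho_j/M_{jj})\,e_j$ thus satisfies $(Mz)_j=\rho_j$ and $(Mz)_i>\rho_i$ for $i\ne j$. So $z$ is a regular equilibrium. The eigenvalues of $\Lambda(z)$ are $\rho_j$ and the numbers $(Mz)_i-\rho_i$ with $i\ne j$, all of which are positive.
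\end{proof}

Theorem~\ref{T3} now follows from Lemma~\ref{L7}, Lemma~\ref{L8}, and Proposition~\ref{P1}.

\medskip

To pass to a constant growth rate we use a homogenization theorem of Dal Maso and Malusa \cite{DM}, which extends that of Cioranescu and Murat \cite{CM}. Let $n\ge2$ and let $V\in C(\bar\Om)$ be positive. Then there are domains $\Om_k$, each obtained from $\Om$ by removing finitely many disjoint closed balls contained in $\Om$, with the following property. For every $f\in L_2(\Om)$, the solutions $T_kf\in H_0^1(\Om_k)$ to $-d\Delta w=f$ in $\Om_k$ converge weakly in $H_0^1(\Om)$ to the solution $Tf\in H_0^1(\Om)$ to $-d\Delta w+Vw=f$ in $\Om$.

\begin{proof}[Proof of Corollary~\ref{C2}]
By Theorem~\ref{T3} there is $r$ for which the Dirichlet problem \eqref{P} has $N$ stable positive solutions. Take $\lambda>\|r\|_\infty$ and $V:=\lambda-r$. The operators $T_k$ are selfadjoint on $L_2(\Om)$ and uniformly bounded from $L_2(\Om)$ to $H_0^1(\Om)$, and they converge strongly to $T$. If $f_k\rightharpoonup f$, then $T_kf_k\rightharpoonup Tf$ by selfadjointness, and the convergence is strong in $L_2(\Om)$ by Rellich's theorem. Hence $T_k\to T$ in operator norm, and so $T_k(1+T_k)^{-1}\to T(1+T)^{-1}$. This is hypothesis \eqref{res} with $\gamma=\lambda+1$ for the Dirichlet operators $H_k=-d\Delta-\lambda$ on $\Om_k$ and $H=-d\Delta-r$ on $\Om$. By Lemma~\ref{LA} we may take $\Om'=\Om_k$ with $k$ large.
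\end{proof}

\section{Convolution Kernels: Proof of Corollary~\ref{C3}}\label{S6}

Among even convolution kernels that are rough at the origin, only exponentials can satisfy \eqref{I}:

\begin{lem}\label{L9}
Let $J\in C(\R)$ be even and locally Lipschitz continuous on $(0,\infty)$. Suppose that $J(0)=1$ and $(1-J(\ve))/\ve^2\to\infty$ as $\ve\to0$. If $K(x,y)=J(x-y)$ satisfies \eqref{I} on an interval of length $L$, then
$$
J(s+t)=J(s)J(t)\qquad\text{for all }s,t>0\text{ with }s+t<L\ .
$$
\end{lem}

\begin{proof}
After a translation, the interval contains $[-s,t+\ve]$ for small $\ve>0$. The interlacing families $(-s,0)$ and $(0,t)$ give $J(s)J(t)-J(s+t)\ge0$. The families $(-s,0,\ve)$ and $(0,\ve,t+\ve)$ also interlace. Their minor is
\begin{align*}
&\big(J(s)-J(s+\ve)\big)\big(J(t)-J(t+\ve)\big)\\
&\quad+\big(1-J(\ve)\big)\Big[\big(1+J(\ve)\big)J(s+t+\ve)-J(s)J(t)-J(s+\ve)J(t+\ve)\Big]\ .
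\end{align*}
The first term is $O(\ve^2)$. Dividing by $1-J(\ve)$ and letting $\ve\to0$, we obtain from \eqref{I} that $J(s+t)-J(s)J(t)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
For $x\ne y$ we have $K(x,x)K(y,y)>K(x,y)K(y,x)$. So $K$ is not of product form, and Theorem~\ref{T3} settles the case $n\ge2$.

Let $n=1$. By Theorem~\ref{T1} we must decide when \eqref{I} holds, and for this we may rescale to $\ell=1$. Put $J(s):=e^{-|s|^\alpha}$. If $\alpha=1$, then \eqref{I} follows from Lemma~\ref{L1} with $p(x)=e^x$ and $q(x)=e^{-x}$. If $\alpha=2$, then $K(x,y)=e^{-x^2}e^{2xy}e^{-y^2}$, and \eqref{I} follows from the total positivity of $e^{2xy}$ \cite{Karlin}. All other $\alpha\in(0,2)$ are excluded by Lemma~\ref{L9}. Finally, let $\alpha>2$. The principal minor at three points with equal spacing $s$ is
$$
\big(1-J(2s)\big)\big(1+J(2s)-2J(s)^2\big)=2^\alpha(4-2^\alpha)\,s^{2\alpha}+o(s^{2\alpha})\ ,
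$$
which is negative for small $s>0$.
\end{proof}

\appendix

\section{Auxiliary Results: Perturbation of the Habitat}\label{SA}

Let $O$ and $O_k$, $k\in\N$, be smooth open subsets of the bounded domain $\Om$, each $O_k$ being connected. Let $H$ in $L_2(O)$ and $H_k$ in $L_2(O_k)$ be operators of the form $-d\Delta-r$, each with its own continuous function $r$ and with Dirichlet or Neumann conditions. Suppose there is $\gamma\in\R$ such that $H+\gamma\ge1$, $H_k+\gamma\ge1$, and
\begin{equation}\label{res}
S_k:=(H_k+\gamma)^{-1}\longrightarrow S:=(H+\gamma)^{-1}\quad\text{in the operator norm of }L_2(\Om)\ .
\end{equation}
Here the inverses act on $L_2(\Om)$ through restriction and extension by zero. They are compact and preserve nonnegativity. By the resolvent identity, \eqref{res} remains valid if $\gamma$ is increased.

\begin{lem}\label{LA}
Let $u\ne0$ be a nondegenerate solution to $Hu+u\,\mk u=0$ in $O$. Suppose that on each component of $O$ either $u>0$, or $u=0$ and $H+\mk u$ is positive definite. Then, for large $k$, there are solutions $u_k$ to $H_ku_k+u_k\,\mk u_k=0$ that are positive in $O_k$ and converge to $u$ in $L_2(\Om)$. If $u$ is stable, then $u_k$ is stable for large $k$.
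\end{lem}

\begin{proof}
We may assume $\gamma>\|\mk u\|_\infty$. The map $(T,w)\mapsto w-T[(\gamma-\mk w)w]$, defined for bounded operators $T$ on $L_2(\Om)$ and $w\in L_2(\Om)$, is smooth and vanishes at $(S,u)$. Its derivative with respect to $w$ at this point is
$$
\phi\mapsto\phi-S\big[(\gamma-\mk u)\phi-u\,\mk\phi\big]\ .
$$
This is a compact perturbation of the identity, and it is injective because $u$ is nondegenerate. By \eqref{res} and the implicit function theorem there are $u_k\to u$ in $L_2(\Om)$ with
\begin{equation}\label{fix}
u_k=S_k\big[(\gamma-\mk u_k)u_k\big]\ ,
\end{equation}
that is, $H_ku_k+u_k\,\mk u_k=0$. Since $\mk u_k\to\mk u$ uniformly, we have $\gamma-\mk u_k>0$ for large $k$.

To prove positivity, suppose that $u_k^-\ne0$ along a subsequence, and put $w_k:=u_k^-/\|u_k^-\|_2$. From \eqref{fix} we get
$$
0\le w_k\le S_k\big[(\gamma-\mk u_k)w_k\big]\ .
$$
We may assume $w_k\rightharpoonup w$ in $L_2(\Om)$. The right-hand side then converges strongly to $y:=S[(\gamma-\mk u)w]$. Hence $0\le w\le y$ and $\|y\|_2\ge1$. Moreover, $\langle w,u\rangle=\lim\langle w_k,u_k^+\rangle=0$. So $w$, and therefore $y$, vanishes on each component of $O$ where $u>0$. On the remaining components we have
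$$
(H+\mk u)y=(\gamma-\mk u)(w-y)\le0\ .
$$
Testing with $y\ge0$ and using positive definiteness gives $y=0$ there as well. This contradicts $\|y\|_2\ge1$. Thus $u_k\ge0$ for large $k$. Since $u_k\ne0$ and $O_k$ is connected, $u_k>0$ in $O_k$ by the strong maximum principle.

Finally, suppose that along a subsequence the linearization at $u_k$ has an eigenvalue $\sigma_k$ with $\mathrm{Re}\,\sigma_k\le0$ and an eigenfunction $\phi_k$ with $\|\phi_k\|_2=1$. Then $\sigma_k=\langle H_k\phi_k,\phi_k\rangle+O(1)$, where the first term is real and at least $1-\gamma$. So $(\sigma_k)$ is bounded. We also have
$$
\phi_k=S_k\big[(\gamma+\sigma_k-\mk u_k)\phi_k-u_k\,\mk\phi_k\big]\ .
$$
By \eqref{res} and the compactness of $S$, a subsequence of $(\sigma_k,\phi_k)$ converges in $\mathbb{C}\times L_2(\Om)$. Its limit is an eigenpair $(\sigma,\phi)$ of the linearization at $u$ with $\mathrm{Re}\,\sigma\le0$. This cannot happen if $u$ is stable.
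\end{proof}

\end{document}
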